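\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of non-Fredholmness for a vorticity model equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Kolev and Preston showed that the exponential map of a right-invariant metric of order $1/2$ on $\Diff(S^1)$ is not Fredholm, and gave a pointwise criterion for an arbitrary geodesic to stop minimizing. We give a short proof of both results. Up to a compact operator, the differential of the exponential map is the product of a function and a rotation, in which the Hilbert transform plays the role of the imaginary unit. This determines exactly where Fredholmness fails along a smooth geodesic, and it lowers the constant in the criterion from $4/3$ to the optimal value $1$. For the homogeneous $\dot H^{1/2}$-metric we also prove that some geodesic reaches a non-Fredholm point before it blows up.
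\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note concerns the equation
\begin{equation}\label{main}
\omega_t+u\omega_x+2u_x\omega=0,\qquad \omega=Au,\qquad x\in S^1=\RR/2\pi\ZZ,
\end{equation}
for three choices of the operator $A$. Let $H$ be the Hilbert transform, $He^{inx}=-i\sgn(n)e^{inx}$, let $\Lambda=H\partial_x$, and let $\mu(u)$ be the mean of $u$. The choices are
\[
A=\Lambda+\mu,\qquad A=\Lambda+1,\qquad A=\Lambda .
\]
The inner product $\int_{S^1}uAv\,dx$ extends to a right-invariant metric, called the $\mu H^{1/2}$-, the $H^{1/2}$- and the $\dot H^{1/2}$-metric respectively, and \eqref{main} is its Euler--Arnold equation. The first two metrics live on $\Diff(S^1)$, and the third on the subgroup fixing the point $0$. For $A=\Lambda$, equation \eqref{main} is the \emph{Wunsch equation} \cite{Wun2010,EKW2012}, a member of the generalized Constantin--Lax--Majda family \cite{CLM1985,OSW2008}.

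For Sobolev metrics of order greater than $1/2$ the exponential map is Fredholm \cite{MP2010}. Bauer, Kolev and Preston \cite{BKP} found that this fails at order $1/2$, as it does for three-dimensional ideal fluids \cite{EMP2006}; see \cite{Was,BHMP} for the corresponding phenomenon in the surface quasi-geostrophic family. They solved the Jacobi equation along the rotation $u=1$, which is a geodesic of the two nondegenerate metrics. For an arbitrary smooth geodesic $\eta$ with initial momentum $\omega_0$, they proved that $\eta$ is not minimizing on $[a,b]$ if
\begin{equation}\label{criterion}
\abs{\omega_0(x_0)}\int_a^b\frac{dt}{\eta_x(t,x_0)^2}>R\pi
\end{equation}
at some point $x_0$, where one may take $R=4/3$. Their proof derives the index form from the curvature tensor, bounds it by an $H^1$ expression with a small parameter, expands the resulting five terms on a moving bump, and optimizes over the speed and the shape of the bump.

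\textbf{Contributions of the article:}
Theorem~\ref{thm:main} contains these results for all three metrics. It gives \eqref{criterion} with $R=1$, and a necessary and sufficient condition for Fredholmness at each point of a smooth geodesic. The proof rests on the angle
\begin{equation}\label{theta}
\theta(t,x)=\omega_0(x)\int_0^t\frac{dt'}{\eta_x(t',x)^2}.
\end{equation}
If lower-order terms are dropped, $H$ commutes with functions and $H^2=-1$. The Jacobi equation then becomes a scalar ordinary differential equation, whose solution operator is $\omega_0^{-1}\sin\theta\,(\cos\theta+\sin\theta\,H)$. The zeros of the first factor are where Fredholmness fails, and the second factor provides the test field for \eqref{criterion}. No curvature, spatial rescaling or optimization is needed. The argument occupies Sections~\ref{sec:background} and~\ref{sec:fredholm}.

Several ingredients are known. The Jacobi equation and the index form of Lemma~\ref{lem:variation} are those of \cite{Pre2006,MP2010}, although we obtain them directly from the chain rule. The smooth kernel in Lemma~\ref{lem:symbol} is classical and is also used in \cite{BKP}. Reducing a Jacobi equation at high frequency to an ordinary differential equation along a particle path is the idea of Preston's WKB method for three-dimensional fluids \cite{Pre2008}. The Fredholm theory of operators $a+bH$ is classical too \cite{GK}; we prove the part that we need.

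Section~\ref{sec:blowup} gives a condensed proof of the Hilbert transform inequality and the blowup theorem of \cite{BKP}. Appendix~\ref{app} supplies a step that has no counterpart in \cite{BKP}. To conclude that the exponential map of the $\dot H^{1/2}$-metric is not Fredholm, one needs a geodesic on which $\abs\theta$ reaches $\pi$. This is not automatic, because every nonconstant geodesic of that metric blows up \cite{PW}. We prove that such a geodesic exists. The curvature computations and the Beale--Kato--Majda criterion of \cite{BKP}, and the case of the real line, are not discussed here.

\section{Geometric background material}\label{sec:background}

\subsection{The geodesic equation}

A curve $\eta(t)$ with $\eta(0)=\id$ is a geodesic when its velocity $u=\eta_t\circ\eta^{-1}$ solves \eqref{main}. By the chain rule this is equivalent to
\begin{equation}\label{conservation}
\eta_x^2\,(Au)\circ\eta=\omega_0 .
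\end{equation}
In particular $\theta_t=\omega_0/\eta_x^2=\omega\circ\eta$. Geodesics have constant speed, and the energy of a curve on $[a,b]$ is $E=\int_a^b\int_{S^1}uAu\,dx\,dt$.

We take local well-posedness from \cite{EKW2012,EK2014}: for each $q>3/2$ the geodesic spray is smooth on the manifold of $H^q$ diffeomorphisms, and smooth data give smooth geodesics. Thus $\exp\colon u_0\mapsto\eta(1)$ is a smooth map on an open subset of the $H^q$ vector fields. It is called Fredholm if its differential is a Fredholm operator at every point of this set.

\subsection{Reduction of the homogeneous metric}\label{sec:reduction}

Replacing a curve $\eta$ by $\eta-c(t)$ replaces $u$ by $u(t,x+c)-c'$. This changes neither $\eta_x$, nor $(\Lambda u)\circ\eta$, nor the $\dot H^{1/2}$-energy. Also, \eqref{main} conserves $\int\omega\,dx$, because $\int u_xAu\,dx=0$. Hence the $\dot H^{1/2}$-geodesics are exactly the images under $P\eta=\eta-\eta|_{x=0}$ of the $\mu H^{1/2}$-geodesics with $\mu(u_0)=0$, and corresponding geodesics have the same $\theta$.

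This has two consequences. First, the differential of the $\dot H^{1/2}$ exponential map is that of the $\mu H^{1/2}$ exponential map, restricted to a closed hyperplane and followed by a surjection with one-dimensional kernel. So one is Fredholm if and only if the other is. Second, the $\dot H^{1/2}$-energy of $P\gamma$ is at most the $\mu H^{1/2}$-energy of $\gamma$ for every curve $\gamma$, with equality for the geodesics above. So $P$ preserves negativity of the second variation.

For the rest of this section we therefore let $A=\Lambda+\mu$ or $A=\Lambda+1$. Both are isomorphisms $H^q\to H^{q-1}$.

\subsection{Curves near a geodesic}

Fix a smooth geodesic $\eta$ on $[0,T]$, and define
\[
\Ad_\eta v=(\eta_xv)\circ\eta^{-1},\qquad Mv=\eta_x^2\,(A\Ad_\eta v)\circ\eta .
\]
Each factor of $M$ is invertible, so $M^{-1}\colon H^{q-1}\to H^q$ is bounded uniformly in $t$. For operators $X$ and $Y$, write $X\equiv Y$ if $X-Y$ is bounded on each $H^s$, $s\ge0$, uniformly in $t$.

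\begin{lemma}\label{lem:symbol}
We have $M\equiv\eta_x^2\Lambda$. For a smooth function $g$, the commutator $[H,g]$ has a smooth kernel, and $\Lambda g\equiv g\Lambda$.
\end{lemma}

\begin{proof}
The kernel of $[H,g]$ is $\frac1{2\pi}(g(x')-g(x))\cot\frac{x-x'}2$, which gives the second assertion. Put $H_\eta f=(H(f\circ\eta^{-1}))\circ\eta$, so that $M\equiv\eta_x^2H_\eta\partial_x$. From $Hf(x)=\frac1\pi\int\log\abs{\sin\frac{x-x'}2}f'(x')\,dx'$ and a change of variables,
\[
(H_\eta-H)f(x)=\frac1\pi\int_{S^1}\log\left(\frac{\sin\frac12(\eta(x)-\eta(x'))}{\sin\frac12(x-x')}\right)f'(x')\,dx' .
\]
The quotient is smooth and positive on $S^1\times S^1$, so $H_\eta\partial_x\equiv\Lambda$.
\end{proof}

\begin{lemma}\label{lem:variation}
Let $w$ be a smooth vector field. Then $t(d\exp)_{tu_0}w=\eta_xv$, where
\begin{equation}\label{jacobi}
Mv_t+2\omega_0v_x+\omega_0'v=Aw,\qquad v(0)=0 .
\end{equation}
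If instead $v$ is any smooth field vanishing at $t=a$ and $t=b$, then
\begin{equation}\label{index}
E\big(\eta\circ(\id+sv)\big)=E(\eta)+s^2I(v)+O(s^3),\qquad
I(v)=\int_a^b\!\!\int_{S^1}v_t\,(Mv_t+2\omega_0v_x)\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The curve $\eta\circ\xi$ has velocity $u+\Ad_\eta\zeta$, where $\zeta=\xi_t\circ\xi^{-1}$. If $\xi=\id+sv+O(s^2)$, then $\zeta=sv_t+O(s^2)$.

When $\eta\circ\xi$ is the geodesic with initial velocity $u_0+sw$, its conservation law \eqref{conservation} reads
\[
\xi_x^2\,(\omega_0+M\zeta)\circ\xi=\omega_0+sAw .
\]
The derivative at $s=0$ is \eqref{jacobi}.

When $\xi=\id+sv$, expanding the square and using \eqref{conservation} gives
\[
E(\eta\circ\xi)-E(\eta)=\iint\big(\zeta M\zeta+2\omega_0\zeta\big)
=\iint\big(\zeta M\zeta+2\omega_0(\xi)\,\xi_t\,(1+sv_x)\big).
\]
The term $\omega_0(\xi)\xi_t$ is an exact $t$-derivative and integrates to zero. The remaining terms give \eqref{index}.
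\end{proof}

\section{Non-Fredholmness of the exponential map}\label{sec:fredholm}

\begin{theorem}\label{thm:main}
Consider the $\mu H^{1/2}$-, the $H^{1/2}$- or the $\dot H^{1/2}$-metric, and let $q>3/2$. Let $\eta(t)=\exp(tu_0)$ be a smooth geodesic on $[0,T]$, with angle $\theta$ given by \eqref{theta}.
\begin{enumerate}
\item For $0<t\le T$, the operator $(d\exp)_{tu_0}$ fails to be Fredholm in $H^q$ if and only if $\theta(t,x)$ is a nonzero multiple of $\pi$ for some $x\in S^1$.
\item Suppose that $0\le a<b\le T$ and that $\abs{\theta(b,x_0)-\theta(a,x_0)}>\pi$ for some $x_0$; this is \eqref{criterion} with $R=1$. Then $\eta|_{[a,b]}$ has a smooth variation with fixed endpoints along which the second derivative of the energy is negative. In particular $\eta$ is not minimizing on $[a,b]$.
\item The exponential map is not Fredholm.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:reduction}, it suffices to prove (1) and (2) for the two nondegenerate metrics.

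\subsection{Solution of the Jacobi equation modulo compact operators}

\begin{proof}[Proof of (1)]
Define
\[
S(t)=\int_0^t\eta_x^{-2}\,(\cos2\theta+\sin2\theta\,H)\,dt' .
\]
Since $\theta_t=\omega_0\eta_x^{-2}$, integration gives $2\omega_0S=\sin2\theta+(1-\cos2\theta)H$ and
\[
S=y\,(\cos\theta+\sin\theta\,H),\qquad y=\frac{\sin\theta}{\theta}\int_0^t\eta_x^{-2}\,dt' ,
\]
with $\sin\theta/\theta=1$ at $\theta=0$. By Lemma~\ref{lem:symbol} and $H\Lambda=-\partial_x$,
\[
MS_t\equiv\cos2\theta\,\Lambda-\sin2\theta\,\partial_x,\qquad
2\omega_0\partial_xS\equiv\sin2\theta\,\partial_x+(1-\cos2\theta)\Lambda .
\]
The sum is $\Lambda\equiv A$. So $Sw$ satisfies \eqref{jacobi} up to an error whose $H^{q-1}$ norm is at most $C\norm{w}_{H^{q-1}}$. Applying $M^{-1}$, we find that $e=v-Sw$ satisfies
\[
\norm{e_t}_{H^q}\le C\big(\norm{e}_{H^q}+\norm{w}_{H^{q-1}}\big),\qquad e(0)=0 .
\]
Gronwall's inequality gives $\norm{e}_{H^q}\le C\norm{w}_{H^{q-1}}$. By density and Rellich's lemma,
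\begin{equation}\label{formula}
t\,(d\exp)_{tu_0}=\eta_x\,y\,(\cos\theta+\sin\theta\,H)+\text{compact}\qquad\text{on }H^q .
\end{equation}

The operator $\cos\theta+\sin\theta\,H$ is inverted by $\cos\theta-\sin\theta\,H$ modulo compact operators. Thus $(d\exp)_{tu_0}$ is Fredholm exactly when multiplication by $y$ is. This is the case if $y$ has no zero. Conversely, if multiplication by $y$ is Fredholm, then
\[
\norm{w}_{H^q}\le C\big(\norm{yw}_{H^q}+\norm{w}_{H^{q-1}}\big)
\]
for all real, and hence all complex, $w$. Take $w=ge^{inx}$ with $g$ smooth, divide by $n^q$ and let $n\to\infty$. We obtain $\norm{g}_{L^2}\le C\norm{yg}_{L^2}$ for every $g$, so $y$ has no zero. Finally, $y$ vanishes exactly where $\theta\in\pi\ZZ\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of (3)]
For the two nondegenerate metrics, $u=1$ solves \eqref{main} with $\omega=1$. Then $\theta=t$, and (1) applies at $t=\pi$. For the $\dot H^{1/2}$-metric, apply (1) to the geodesic of Proposition~\ref{prop:example}.
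\end{proof}

\subsection{Conjugate points along arbitrary geodesics}

\begin{proof}[Proof of (2)]
Let $f(t,x)$ be smooth and real, vanishing at $t=a$ and $t=b$, and put $v=fe^{i(nx-\theta)}$. As $n\to+\infty$, Lemma~\ref{lem:symbol} gives $Mv_t=n\eta_x^2v_t+O(1)$ in $L^2$, and $v_x=inv+O(1)$. Since $v_t=(f_t-i\theta_tf)e^{i(nx-\theta)}$ and $\omega_0=\eta_x^2\theta_t$,
\[
I(\re v)+I(\im v)=\re\iint\overline{v_t}\,(Mv_t+2\omega_0v_x)
=n\iint\eta_x^2\,\big(f_t^2-\theta_t^2f^2\big)+O(1).
\]
Let $\Delta(x)=\theta(b,x)-\theta(a,x)$. Choose a nonzero smooth function $g$ supported in the open set where $\abs\Delta>\pi$, and take
\[
f(t,x)=g(x)\sin\left(\pi\,\frac{\theta(t,x)-\theta(a,x)}{\Delta(x)}\right).
\]
With $\theta$ as the variable of integration in place of $t$, the coefficient of $n$ becomes
\[
\frac12\int_{S^1}g^2\,\omega_0\Delta\left(\frac{\pi^2}{\Delta^2}-1\right)dx .
\]
This is negative, because $\omega_0$ and $\Delta$ have the same sign. For large $n$, one of $\re v$ and $\im v$ therefore has $I<0$, and \eqref{index} gives the variation. As $\eta$ has constant speed, a curve with less energy is shorter, by the Cauchy--Schwarz inequality.
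\end{proof}

\begin{remark}
The constant $R=1$ in (2) is optimal. Along $u=1$ in the $\mu H^{1/2}$-metric, a field $v=\sum v_n(t)e^{inx}$ has
\[
\frac{I(v)}{2\pi}=\int_a^b\Big(\abs{v_0'}^2+\sum_{n\ne0}\abs{n}\big(\lvert(e^{it\sgn n}v_n)'\rvert^2-\abs{v_n}^2\big)\Big)dt,
\]
which is nonnegative for $b-a\le\pi$ by Wirtinger's inequality.
\end{remark}

\begin{remark}
Under the hypothesis of (2), there is $c\in(a,b)$ with $\abs{\theta(c,x_0)-\theta(a,x_0)}=\pi$. Apply (1) to the geodesic $\eta(a+t)\circ\eta(a)^{-1}$. It shows that $\eta(c)$ is conjugate to $\eta(a)$, in the sense that the corresponding differential is not invertible; indeed it is not even Fredholm. We make no claim about whether it has a kernel. If $\abs{\theta(t,x_0)}\to\infty$ at a blowup time, repeating this argument gives the infinite sequence of conjugate pairs discussed in \cite{BKP}, with conjugacy understood in this sense.
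\end{remark}

\section{Blowup}\label{sec:blowup}

In this section and the appendix, $A=\Lambda$. The two results below are from \cite{BKP}, where they extend a blowup theorem of Castro and C\'ordoba \cite{CC2010}. We follow the same strategy, and shorten the computation by symmetrizing it. A different formula for the case $p=2$ is given in \cite{PW}.

\begin{lemma}\label{lem:sign}
Let $f=\sum c_ne^{inx}$ be smooth and real, let $p>0$, and put $\phi_k=\sum_{m\ge k}c_me^{imx}$. Then
\[
H(fH\Lambda^pf)+f\Lambda^pf=2\sum_{k\ge1}\big(k^p-(k-1)^p\big)\abs{\phi_k}^2 .
\]
This is positive at every point unless $f$ is constant.
\end{lemma}

\begin{proof}
By translation, take $x=0$. The left side is $\sum_{m,n}[1-\sgn(n)\sgn(m+n)]\abs{n}^pc_mc_n$. Terms with $mn\ge0$ vanish. For $mn<0$, the coefficients of $(m,n)$ and $(n,m)$ add up to $2\min(\abs m,\abs n)^p$. So the sum is $2\sum_{m,n\ge1}\min(m,n)^pc_m\overline{c_n}$. Now substitute $\min(m,n)^p=\sum_{1\le k\le \min(m,n)}(k^p-(k-1)^p)$.
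\end{proof}

Let $F[u]=-H(uHu_{xx})-uu_{xx}$ be the expression of Lemma~\ref{lem:sign} for $p=2$. Apply $H$ to \eqref{main} and use the identity $2H(u_x\omega)=\omega^2-u_x^2$. The result and \eqref{main} are the real and imaginary parts of
\begin{equation}\label{riccati}
\psi_t+u\psi_x+\psi^2=-F[u],\qquad \psi=u_x+i\omega .
\end{equation}

\begin{theorem}
If $\omega_0(x_0)=0$ and $u_0'(x_0)<0$, then the lifespan of the smooth solution of the Wunsch equation is less than $1/\abs{u_0'(x_0)}$.
\end{theorem}

\begin{proof}
By \eqref{conservation}, $u(t)$ is never constant and $\psi$ is real along $\eta(t,x_0)$. There \eqref{riccati} gives $\frac{d}{dt}(1/\psi)>1$. The negative quantity $1/\psi$ would thus reach zero before the stated time.
\end{proof}

\appendix

\section{The homogeneous $\dot H^{1/2}$-metric}\label{app}

\begin{proposition}\label{prop:example}
There is a smooth solution of the Wunsch equation on an interval $[0,T]$ with $\abs{\theta(T,x_0)}=\pi$ for some $x_0$.
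\end{proposition}

The idea is that a small and very narrow perturbation increases the angle by an amount that does not depend on the solution being perturbed. We use three published facts, with $\norm{\cdot}$ denoting the $L^2$ norm.
\begin{itemize}
\item A smooth solution can be continued as long as $u_x$ stays bounded \cite{OSW2008,EK2014}.
\item For $\varrho=\abs{x}^{1/4}$ on $[-\pi,\pi]$, one has $\norm{\varrho Hf}\le c\norm{\varrho f}$ \cite{HL}.
\item For $a_m\ge0$, one has $\sum_{k\ge1}(\sum_{m\ge k}a_m)^2\le4\sum_{m\ge1} m^2a_m^2$ \cite[Theorem 331]{HLP}.
\end{itemize}

\begin{proof}
Suppose the claim is false. Then $\abs\theta<\pi$ always. Let $\Theta^*\in(0,\pi]$ be the supremum of $\abs\theta$ over all smooth solutions, times and points.

Take any smooth solution $(U,\Omega)$ on $[0,T]$ and any point where $\Theta=\abs{\theta(T,x_0)}>0$. Translation, the reflection $u\mapsto-u(t,-x)$ and rescaling of time allow us to assume $x_0=0$ and $\Omega(0,0)=1$. As in Section~\ref{sec:reduction}, we normalize all velocities to vanish at $x=0$. With $r(t)=\eta_x(t,0)$ we then have
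\[
U_x(t,0)=r'/r,\qquad \Omega(t,0)=r^{-2},\qquad \tau(t):=\int_0^tr^{-2}\,dt'\in[0,\Theta].
\]

Fix, once and for all, an odd function $g\in C_c^\infty(\RR)$ with $\int g(x)x^{-1}dx=-\pi$. Let $u=U+h$, $\omega=\Omega+f$ be the solution with $f(0,x)=\delta g(x/\eps)$ on $[-\pi,\pi]$. Then $f$ has mean zero, $h_x=-Hf$, and
\begin{equation}\label{initial}
f(0,0)=0,\qquad h_x(0,0)\to-\delta\quad\text{as }\eps\to0 .
\end{equation}
Below, $c$ denotes absolute constants, while $C$ may depend on $U$ and $T$ but not on $\eps$ or $\delta$. We take $\delta>0$ less than a small absolute constant, and then $\eps$ small depending on $\delta$, $U$ and $T$.

\emph{Step 1: the perturbed solution exists on $[0,T]$.} Subtracting the two equations and differentiating gives
\begin{align*}
f_t+uf_x+2u_xf&=-2\Omega h_x-\Omega_xh,\\
f_{xt}+uf_{xx}+3u_xf_x&=-2\omega h_{xx}-2U_{xx}f-3\Omega_xh_x-\Omega_{xx}h .
\end{align*}
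Work on an initial time interval where $\abs f+\abs{h_x}\le r^{-2}$. Since $u$ and $h$ vanish at $x=0$, we have $\abs{u\varrho_x}\le C\varrho$ and $\norm{h}_{L^\infty}\le\norm{h_x}_{L^1}\le C\norm{\varrho f}$. Multiply the two equations by $\varrho^2f$ and $\varrho^2f_x$ and integrate. This gives $\frac d{dt}\norm{\varrho f}\le C\norm{\varrho f}$ and $\frac d{dt}\norm{\varrho f_x}\le C(\norm{\varrho f_x}+\norm{\varrho f})$, whence
\[
\norm{\varrho f}\le C\eps^{3/4},\qquad \norm{\varrho f_x}\le C\eps^{-1/4}.
\]
Now repeat the computation without the weight, using $\abs{u_x-r'/r}+\abs\Omega+\abs\omega\le cr^{-2}+C\varrho$:
\begin{align*}
\tfrac d{dt}\norm{f}&\le\big(-\tfrac32r'/r+cr^{-2}\big)\norm f+C\norm{\varrho f},\\
\tfrac d{dt}\norm{f_x}&\le\big(-\tfrac52r'/r+cr^{-2}\big)\norm{f_x}+C\big(\norm{\varrho f_x}+\norm f\big).
\end{align*}
Because $\int_0^Tr^{-2}dt<\pi$, Gronwall's inequality gives $r^{3/2}\norm f\le c\delta\eps^{1/2}+C\eps^{3/4}$ and $r^{5/2}\norm{f_x}\le c\delta\eps^{-1/2}+C\eps^{-1/4}$. For small $\eps$, and with $\lambda=\eps r$, we get
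\begin{equation}\label{bounds}
\norm f\le c\delta r^{-2}\lambda^{1/2},\qquad \norm{f_x}\le c\delta r^{-2}\lambda^{-1/2}.
\end{equation}
The inequality $\norm{f}_{L^\infty}^2\le c\norm f\norm{f_x}$ for functions of mean zero, applied to $f$ and $Hf$, yields $\abs f+\abs{h_x}\le c\delta r^{-2}$. For small $\delta$ this holds at $t=0$ and strictly improves the bound we assumed. So the solution exists, and these estimates hold, on all of $[0,T]$.

\emph{Step 2: $\Theta^*=\pi$.} At $x=0$ put $\chi=r^2(h_x+if)$ and $G=r^4(F[u]-F[U])$. Subtracting the two equations \eqref{riccati} gives
\begin{equation}\label{chi}
\chi_\tau=-2i\chi-\chi^2-G .
\end{equation}
Let $c_m$ be the Fourier coefficients of $h$, and $\phi_k=\sum_{m\ge k}c_m$. The third fact above, applied to $\abs{c_m}$ and to $m\abs{c_m}$, gives
\begin{equation}\label{hardy}
\sum_{k\ge1}\abs{\phi_k}^2\le c\norm f^2,\qquad \sum_{k\ge1}k^2\abs{\phi_k}^2\le c\norm{f_x}^2 .
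\end{equation}
By Lemma~\ref{lem:sign} and the Cauchy--Schwarz inequality, at $x=0$ we have
\begin{equation}\label{G}
F[h]=2\sum_{k\ge1}(2k-1)\abs{\phi_k}^2\le c\norm f\norm{f_x},\qquad
\abs{G-r^4F[h]}\le C\norm f\le C\eps^{1/2}.
\end{equation}
Hence $\abs G\le c\delta^2$. Since $\abs\chi\le c\delta$, equations \eqref{initial} and \eqref{chi} imply
\begin{equation}\label{chiapprox}
\abs{\chi+\delta e^{-2i\tau}}\le c\delta^2 .
\end{equation}
The angle of the perturbed solution at $(T,0)$ is $\int_0^\Theta(1+\im\chi)\,d\tau$. Therefore
\[
\Theta^*\ge\Theta+\delta\sin^2\Theta-c\delta^2 .
\]
Letting $\Theta\to\Theta^*$ and then $\delta\to0$, we obtain $\sin\Theta^*=0$.

\emph{Step 3: $\Theta^*<\pi$.} Fix a small absolute value of $\delta$. We have $\chi=2ir^2\sum_{k\ge1}\phi_k$, and $\abs\chi\ge\delta/2$ by \eqref{chiapprox}. As in the Brezis--Gallouet inequality \cite{BG}, split this sum at $k=1/(N\lambda)$ and $k=N/\lambda$, where $N\ge1$, and apply the Cauchy--Schwarz inequality to each part. Use \eqref{bounds} and \eqref{hardy} for the two outer parts, and the formula for $F[h]$ for the middle one. This gives
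\[
\frac\delta4\le r^2\sum_{k\ge1}\abs{\phi_k}\le c\delta N^{-1/2}+(1+2\log N)^{1/2}\,r^2F[h]^{1/2}.
\]
Choosing $N$ to be a large absolute constant, we get $r^4F[h]\ge\delta^2/c$. By \eqref{G}, for small $\eps$ we have $G\ge\kappa$ on $[0,T]$, where $\kappa>0$ is absolute.

Finally, set $Z=\exp\int_0^\tau(i+\chi)\,d\tau'$. Equation \eqref{chi} becomes $Z_{\tau\tau}+(1+G)Z=0$. The argument of $Z$ is the angle of the perturbed solution at $x=0$, which lies in $(0,\pi)$ for $\tau>0$. So $\im Z$ vanishes at $\tau=0$ and nowhere in $(0,\Theta]$. Sturm's comparison theorem gives $\Theta\le\pi/\sqrt{1+\kappa}$. Since the solution $U$, the time $T$ and the point $x_0$ were arbitrary, $\Theta^*<\pi$. This contradicts Step 2.
\end{proof}

\end{document}
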